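# Quasi-isometry classification of the 2-braid groups of cacti

Claude

*Autonomous unpublished manuscript*

**Abstract.** An and Oh classified up to quasi-isometry the 2-braid groups of trees with loops attached. They asked for a classification for all cacti, and for an algorithm deciding when their groups are quasi-isometric to right-angled Artin groups. We solve both problems for all cacti. The complete invariant is a finite weighted tree, computable in polynomial time.

## 1. Introduction

For a finite connected graph $\Gamma$, let $B_2(\Gamma)$ be the fundamental group of the space of unordered pairs of distinct points of $\Gamma$. We assume that $\Gamma$ has an edge and, after subdivision, is simple. Then $B_2(\Gamma)=\pi_1UD_2(\Gamma)$, where $UD_2(\Gamma)$ is the nonpositively curved square complex of unordered pairs of disjoint closed cells [Ab].

A *cactus* is a finite connected graph in which distinct cycles share at most one vertex. A *bunch of grapes* is a tree with cycles attached, each at a single vertex. We write RAAG for right-angled Artin group.

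### Previous results

Oh [Oh22] (see also [Oh26]) gave infinite families of graph 2-braid groups that are, and that are not, quasi-isometric to RAAGs. An and Oh [AO25] gave an algorithmic quasi-isometry classification for bunches of grapes. They showed that such a group is quasi-isometric to a RAAG if the underlying tree reduces to a path, and found an obstruction coming from subtrees of type $\tilde D_n$. In [AO26] they added an obstruction coming from tripods with three different arm lengths.

Question 6 of [AO25] asks for a classification algorithm for cacti. Question 3 asks for an algorithm deciding quasi-isometry to a RAAG, already for bunches of grapes. To my knowledge both were open.

### The invariant

A *weighted tree* is a finite tree with two kinds of nodes, P and C. The edges at a C-node carry a cyclic order, up to reversal. Each oriented edge, or *arrow*, $e$ has an integer weight $w(e)\ge0$. Its reverse is $\bar e$. The *branch* of $e$ is the edge of $e$ together with everything beyond it, with all decorations, rooted at the tail of $e$.

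A cactus $\Gamma$ has a weighted tree $T(\Gamma)$, with a P-node for each vertex and a C-node for each cycle. Its edges are the bridges of $\Gamma$ and an edge from each cycle to each of its vertices, ordered along the cycle. Arrows leaving C-nodes have weight $0$. If $e$ leaves a vertex $v$, then $w(e)$ is the number of cycles through $v$ other than the head of $e$.

Apply the following moves as long as possible.

1. If the arrow leaving a leaf has weight $0$, delete the leaf and its edge.
2. Turn a C-node of degree at most $3$ into a P-node.
3. If a P-node of degree $2$ has an outgoing arrow of weight $0$, erase the node. Merge its two edges, adding the weights of arrows that point the same way.

A tree with at least one edge to which none of these applies is *normal*. Continue from a normal tree as follows.

4. Replace each weight $w$ by its *standard* value. This is $\min(w,2)$ for an arrow leaving a leaf, $\min(w,1)$ for an arrow leaving a C-node, and $1$ otherwise.
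5. While some P-node has three isomorphic branches, delete one of the three.

We call the result *reduced* and denote it by $R(\Gamma)$. We will see that it is defined whenever $\Gamma$ has two disjoint cycles, and that otherwise $B_2(\Gamma)$ is free of explicit rank.

### New results

**Theorem A.** *Let $\Gamma,\Gamma'$ be cacti, each with two disjoint cycles. Then $B_2(\Gamma)$ and $B_2(\Gamma')$ are quasi-isometric if and only if $R(\Gamma)\cong R(\Gamma')$. Quasi-isometry of the 2-braid groups of arbitrary cacti is decidable in polynomial time.*

The proof applies to any order of the moves, so $R(\Gamma)$ does not depend on that order.

**Theorem B.** *Let $\Gamma$ be a cactus with two disjoint cycles. Then $B_2(\Gamma)$ is quasi-isometric to a RAAG if and only if $R(\Gamma)$ is a path, or consists of three paths with a common end, two of which are isomorphic as branches.*

For bunches of grapes, both the necessity and the tripod case of Theorem B are new.

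**Corollary C.** *For such $\Gamma$, the group $B_2(\Gamma)$ is quasi-isometric to the 2-braid group of a bunch of grapes if and only if deleting the edges of any one cycle leaves at most three components that contain cycles.*

Thus the $k$-cycles with a loop at each vertex, $k\ge4$, give pairwise distinct quasi-isometry classes, none of which occurs in [AO25]. Cyclic order also matters. Attaching $1,1,2,2$ loops to the successive vertices of a square gives a different class from attaching $1,2,1,2$.

### Credit and quoted results

Moves 4 and 5 extend the operations of [AO25], and the splitting in Section 6 follows that paper. The use of maximal products follows [BKS, Oh22], and the use of bisimulation follows Behrstock and Neumann [BN]. Commutator presentations for these groups appear in [KP, KLP]; we derive the explicit one we need. Our proofs do not rely on the results of [AO25, AO26, Oh22, Oh26]. We use the following theorems.

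* **(T1)** [PW, Theorem 0.3] If infinite finitely generated groups $G,G'$ are quasi-isometric, so are $G*F_m$ and $G'*F_n$ for all $m,n\ge1$.
* **(T2)** [Wh] A quasi-isometry between finitely generated nonamenable groups is at bounded distance from a bijection.
* **(T3)** [Hu, Theorem 1.3] A quasi-isometry between universal covers of compact weakly special 2-dimensional cube complexes takes each 2-flat to within uniformly bounded Hausdorff distance of a 2-flat.
* **(T4)** [KKL] A quasi-isometry between direct products of two nontrivial finitely generated free groups matches the factors, cyclic with cyclic. For each noncyclic factor it descends under the projections, up to bounded error, to a quasi-isometry onto the matched factor.
* **(T5)** [AM, §3] In a RAAG, let $A_S$ be the subgroup generated by a finite vertex set $S$. Any conjugate of $A_S$ determines $S$. The intersection of $A_S$ with a conjugate of $A_{S'}$ is an $A_S$-conjugate of $A_{S''}$ for some $S''\subseteq S\cap S'$. The normalizer of $A_S$ is $A_S\times A_{S^\perp}$, where $S^\perp$ is the set of common neighbours of $S$.

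We also use that free factors are malnormal, and that the coarse intersection of two subgroups is their intersection [MSW, Lemma 2.2].

## 2. A presentation

Let $T$ be a weighted tree. The *successors* of an arrow $e$ are the arrows other than $\bar e$ that leave its head. For distinct nodes $u,v$, let $e(u,v)$ be the first arrow of the path from $u$ to $v$. We say that $e(u,v)$ and $e(v,u)$ *face* each other.

Define a free group $Q$, with elements $t_{ef}=t_{fe}^{-1}$ for distinct edges $e,f$ at a common node, as follows.

* A P-node contributes one generator $t_{ef}$ for each unordered pair of its edges.
* A C-node $v$ contributes one generator $t_v$. Number its edges $1,\dots,k$ in cyclic order and put $t_{ij}=t_v$ for $i<j$.

If $e=e_0,\dots,e_n=f$ are the edges of a path, put $\gamma(e,f)=t_{e_0e_1}\cdots t_{e_{n-1}e_n}$. Orientations are ignored in this notation, and $\gamma(e,e)=1$. Put $\gamma_{uv}=\gamma(e(u,v),e(v,u))$.

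At a C-node, for $i<i'$, the product $t_{ij}t_{ji'}$ is $t_v^2$ if $i<j<i'$ and $1$ otherwise. Hence, for four distinct edges at any node,

$$t_{ij}t_{ji'}t_{i'j'}t_{j'i}=1\iff\text{the node is a C-node and }\{i,i'\}\text{ does not separate }\{j,j'\}.\tag{1}$$

An *arc* is a set of consecutive outgoing arrows at a C-node such that both it and its complement have at least two elements. A *side* $s$ is an arrow or an arc. Its opposite $\bar s$ is the reverse arrow or the complementary arc. If $u,u'$ lie beyond $s$ and $v,v'$ lie beyond $\bar s$, then

$$\gamma_{uv}\gamma_{vu'}\gamma_{u'v'}\gamma_{v'u}=1.\tag{2}$$

For an arrow $s$, split each word at $s$ and cancel. For an arc, the same cancellation reduces the claim to (1).

Give each arrow $e$ a set $X_e$ of $w(e)$ *letters*, and let $X$ be their disjoint union. Define

$$G(T)=\big\langle Q,X\ \big|\ [x,\gamma(e,f)\,y\,\gamma(e,f)^{-1}]\ \text{ for }x\in X_e,\ y\in X_f,\ e\text{ facing }f\big\rangle .$$

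Then $G(T)=A_\Lambda\rtimes Q$, where $A_\Lambda$ is the RAAG on the following locally finite graph $\Lambda=\Lambda(T)$. Its vertices are $q\cdot x=qxq^{-1}$ for $(q,x)\in Q\times X$. For each relator and each $q$, an edge joins $q\cdot x$ to $q\gamma(e,f)\cdot y$.

**Lemma 1.** *Renumbering a C-node and moves 1–3 change $G(T)$ only by adding or removing free factors $\mathbb Z$. They preserve the set of isomorphism types of those components of $\Lambda(T)$ that contain an edge.*

*Proof.* Changing the basis of $Q$, or replacing letters by $Q$-conjugates, changes neither $G$ nor $\Lambda$. Adding a generator that occurs in no relator adds a free factor, and either repeats components of $\Lambda$ or adds isolated vertices. We show that these operations suffice.

Let $e$ be an arrow leaving $v$, and let $q$ be a word in the generators of $v$. Conjugate by $q$ all letters on the branch of $e$ and all generators of its nodes other than $v$. Up to conjugating relators, this replaces $t_{ef}$ by $q^{-1}t_{ef}$ for every other edge $f$ at $v$. Call this a *gauge change*.

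The gauge change with $q=t_v^2$ on the first edge rotates the numbering at a C-node. Inverting $t_v$ reverses it.

In move 1, the deleted letters and generators occur in no relator.

In move 2, only degree $3$ needs comment. Gauge changes on edges $1$ and $3$ turn $(t_{12},t_{23},t_{13})$ into $(1,1,t_{12}^{-1}t_{13}t_{23}^{-1})$. For either kind of node, the last entry is part of a basis of the free group of that node.

In move 3, first make $t_{ef}=1$ at the erased node. The only oppositely directed arrows on its two edges that do not face each other are its two outgoing arrows. One of these has no letters, so merging preserves the relators. ∎

For $T(\Gamma)$, write the letters of $X_e$ as $x_{C,e}$, where $C$ runs over the cycles counted by $w(e)$. The relators then correspond to the unordered pairs of disjoint cycles. If there is such a pair, Lemma 1 shows that moves 1–3 end in a normal tree.

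**Proposition 2.** *Let $\Gamma$ be a cactus with $b$ blocks (cycles and bridges).*

*(a) $G(T(\Gamma))\cong B_2(\Gamma)*F_{b-1}$.*

*(b) If $\Gamma$ has a cycle, then $B_2(\Gamma)$ has a free factor $\mathbb Z$.*

*(c) Let $D,D'\subset\Gamma$ be disjoint connected subgraphs. Then $\pi_1(D\times D')$ is conjugate to $A_S\times A_{S'}$ for completely joined vertex sets $S,S'$ of $\Lambda$. The letters of $S$ are the $x_{C,e}$ with $C\subset D$ and $e$ pointing towards $D'$, and symmetrically for $S'$.*

*Proof.* Orient each cycle $C$. For a vertex $v\notin C$, call the edge of $C$ leaving the vertex nearest to $v$ *special for $v$*. An edge disjoint from an edge $vv'$ is special for $v$ if and only if it is special for $v'$.

An arrow $e$ leaving a vertex $v$ determines a component $D_e$ of the subgraph induced on the other vertices. Call $\{v\}\times D_e\subset UD_2(\Gamma)$ a *row*. The edges of $D_e$ not special for $v$ form a spanning tree.

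Each edge of $UD_2(\Gamma)$ lies in one row, and each vertex $\{u,v\}$ lies in two. Stretch this vertex into an edge $g_{uv}=g_{vu}^{-1}$, from the row where $u$ is fixed to the row where $v$ is fixed. Then collapse the spanning trees. This presents the fundamental groupoid, with the rows as objects. The generators are the $g_{uv}$ and a loop $z_{v,C}$ for each $v\notin C$. Disjoint edges $\alpha=uu'$ and $\beta=vv'$, positively oriented if they lie on cycles, give the relation

$$g_{uv}\,z_{v,\alpha}\,g_{vu'}\,z_{u',\beta}\,g_{u'v'}\,z_{v',\alpha}^{-1}\,g_{v'u}\,z_{u,\beta}^{-1}=1 .$$

Here $z_{v,\alpha}=z_{v,C}$ if $\alpha\subset C$ is special for $v$, and $z_{v,\alpha}=1$ otherwise. We sort these relations by whether each edge is special for the ends of the other.

*Neither edge is special.* The relation is

$$g_{uv}g_{vu'}g_{u'v'}g_{v'u}=1.\tag{3}$$

Relation (3) is transitive in the pair $(u,u')$ and in the pair $(v,v')$. Replacing a special edge by the rest of its cycle, we deduce (3) when one edge is special, and then when both are. So (3) holds whenever there are disjoint paths from $u$ to $u'$ and from $v$ to $v'$.

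*Only $\alpha\subset C$ is special.* Given (3), the relation says
$$g_{uv}z_{v,C}g_{vu}=g_{uv'}z_{v',C}g_{v'u}.$$
For fixed $C$ and $e=e(u,v)$, the edge $\beta$ runs over the spanning tree of $D_e$. So these relations serve exactly to replace all the $z_{v,C}$ with $v\in D_e$ by one generator $x_{C,e}=g_{uv}z_{v,C}g_{vu}$.

*Both $\alpha\subset C$ and $\beta\subset C'$ are special.* After substitution and (3), the relation becomes
$$[x_{C,e(u,v)},\ g_{uv}\,x_{C',e(v,u)}\,g_{vu}]=1.$$

It remains to simplify the groupoid generated by the $g_{uv}$ subject to (3). For each bridge $uv$, contract $g_{uv}$. For each cycle $C$ with vertices $v_1,\dots,v_k$ and each $i<k$, contract $g_{v_{i+1}v_j}g_{v_jv_i}$, which by (3) is independent of $j\ne i,i+1$. These morphisms form a forest on the objects, so contraction preserves the vertex group. The objects are now the blocks.

After contraction, $g_{v_iv_j}=g_{v_{i+1}v_j}$ for $j\neq i,i+1$. So the $g_{v_iv_j}$ with $i<j$ have a common value $t_C$. For distinct arrows $e,f$ leaving a vertex $p$, put $t_{ef}=g_{pu}g_{uv}g_{vp}$, where $u\in D_e$ and $v\in D_f$. By (3), this is independent of $u$ and $v$. Since $g_{uv}=g_{up}t_{ef}g_{pv}$, induction on distance gives $g_{uv}=\gamma_{uv}$.

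Conversely, map $g_{uv}$ to $\gamma_{uv}$ in the free groupoid on the $t$'s. This respects (3) by (2), because two disjoint edges lie beyond opposite sides. It kills the contracted morphisms and sends each $t$ to itself. So the $t$'s generate freely.

We have obtained the generators and relators of $G(T(\Gamma))$, on a complex with $b$ vertices. Identifying these vertices proves (a).

For (b), choose a cycle $C$ that does not lie between two other cycles in $T(\Gamma)$. The loop $t_C$ occurs in no relator.

For (c), take $u\in D$ and $v\in D'$. If a cycle $C\not\ni v$ has an edge in $D$ but is not contained in $D$, then $C\cap D$ is a path. We may need to enlarge $D$ to avoid a special edge in such a path, so first suppose that $D,D'$ are induced and together contain all vertices. Then such a $C$ meets $D'$, its vertex nearest to $v$ lies in $D'$, and its special edge is not in $D$. Hence $\pi_1(D\times\{v\})$ is freely generated by the $z_{v,C}$ with $C\subset D$. Each of these is a vertex $\gamma_{vc}\cdot x_{C,e(c,v)}$ of $\Lambda$, where $c$ is the vertex of $C$ nearest to $v$. The same holds for $\{u\}\times D'$, after conjugating by $g_{vu}$. The two vertex sets commute, so they are completely joined. This proves (c) for such pairs.

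In general, $D,D'$ extend to such a pair $\hat D,\hat D'$ by adding adjacent vertices one at a time. **We assert and use (c) only for pairs of this complementary kind**, which we call *bonds*. For other pairs we use only the inclusion $\pi_1(D\times D')\le\pi_1(\hat D\times\hat D')$. ∎

## 3. Bicliques

A *biclique* is a pair of nonempty, completely joined vertex sets. A *closed set* is one of the two parts of a maximal biclique.

Let $X(e)$ be the set of letters whose arrows face $e$. For an arc $I$, let $X(I)=\bigcup_{f\in I}X(f)$. The graph $\Lambda$ covers the graph on $X$ in which facing letters are adjacent. By (2), if $X(s)$ and $X(\bar s)$ are nonempty, the biclique $(X(s),X(\bar s))$ lifts to $\Lambda$, uniquely up to the action of $Q$. Call these lifts *standard*.

**Lemma 3.** *The graph $\Lambda(T)$ is triangle-free, and every biclique lies in a standard one.*

*Proof.* The tails of three pairwise facing arrows lie in three different branches at some node. The generators of that node contribute a product of three $t$'s to the word around the triangle. Such a product is nontrivial by parity, so the triangle does not lift.

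Given a biclique, let $Y,Y'\subset T$ be the subtrees spanned by the tails of the arrows of its two parts. If they are disjoint, an edge between them gives the required side.

Otherwise choose a node $v$ of degree at most one in $Y\cap Y'$. It is not one of the tails, since all tails of the opposite part lie in a single direction from such a node. So the sets $I,I'$ of edges of $Y,Y'$ at $v$ have at least two elements each, and $|I\cap I'|\le1$. Projecting the words around 4-cycles of the biclique to the generators of $v$ gives
$$t_{ij}t_{ji'}t_{i'j'}t_{j'i}=1\qquad(i,i'\in I,\ j,j'\in I'),$$
where $t_{ii}=1$. If $I\cap I'$ were nonempty, a product of three $t$'s would be trivial. So $I\cap I'=\emptyset$. By (1), $v$ is a C-node and $I,I'$ lie in complementary arcs. ∎

For a side $s$ of $T(\Gamma)$, the vertices beyond $s$ and those beyond $\bar s$ span a bond. Proposition 2 and Lemma 3 therefore give:

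> **(★)** If disjoint connected subgraphs $D,D'$ both contain cycles, then $\pi_1(D\times D')$ is conjugate into the subgroup generated by a biclique. The subgroup generated by any maximal biclique is conjugate to some $\pi_1(D\times D')$.

Now let $T$ be normal, so that every $X(s)$ is nonempty. Order the sides by declaring the following to be the sides immediately below $s$.

* If $s$ is an arrow into a P-node: its successors.
* If $s$ is an arrow into a C-node, with successors $f_1,\dots,f_{k-1}$ in order: the arcs $\{f_1,\dots,f_{k-2}\}$ and $\{f_2,\dots,f_{k-1}\}$.
* If $s$ is an arc: the two sets obtained by removing an end. A singleton is read as an arrow.

Each such step strictly decreases $X(s)$. At a node of degree two this uses normality. The map $s\mapsto\bar s$ reverses the order.

**Lemma 4.** *For normal $T$, the maximal bicliques are exactly the standard ones. So every closed set has letter set $X(s)$ for a unique side $s$, its* type*. Taking types identifies the closed subsets of a closed set of type $s$ with the sides $s'\le s$, as posets.*

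*Proof.* We first show that $X(s')\subseteq X(s)$ implies $s'\le s$. This is clear for two arcs at one node. In all other cases, following the path in $T$ between the two sides shows that one of $s',\bar s'$ is at most one of $s,\bar s$. Since $X(s)$ and $X(\bar s)$ are disjoint and nonempty, we can exclude $s'\le\bar s$ and $\bar s\le s'$. Strict monotonicity excludes $s<s'$. This leaves $s'\le s$.

Consequently no standard biclique properly contains another, and Lemma 3 gives the first assertion.

Let $L$ have type $s$, and let $s'\le s$. The lift of $(X(s'),X(\bar s'))$ through a vertex of $L^\perp$ has its first part inside $L$. This is the only subset of $L$ of type $s'$, since the letters of $L$ are distinct. ∎

Explicitly, put $L(e)=\{\gamma(e,f)\cdot y: f\text{ faces }e,\ y\in X_f\}$. The closed sets of type $e$ are the pairwise distinct sets $qL(e)$, $q\in Q$. For each successor $f$ of $e$,

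$$(qL(e))^\perp=qL(\bar e),\qquad q\,t_{ef}L(f)\subset qL(e).\tag{4}$$

## 4. A quasi-isometry invariant

Let $\Lambda$ be any locally finite triangle-free graph. A *factor* is a conjugate in $A_\Lambda$ of $A_L$, with $L$ closed. It is a free group, and it determines $L$. Let $\mathcal P(\Lambda)$ be the poset of factors under inclusion. By (T5), it has an order-reversing involution $(gA_Lg^{-1})^\perp=gA_{L^\perp}g^{-1}$. *Isomorphisms* of such posets are required to preserve $\perp$ and the property of being cyclic.

By (T5) and malnormality:

* **(P1)** The factors below $A_L$ are the $A_L$-conjugates of the $A_K$, for closed $K\subseteq L$.
* **(P2)** Two distinct factors below $A_L$ with a common lower bound have different closed sets. In particular, the interval $[A_K,A_L]$ consists of the $A_N$ with $N$ closed and $K\subseteq N\subseteq L$.

A *component* of $\mathcal P(\Lambda)$ is a class of the equivalence relation generated by $<$ and $\perp$. A malnormal subgroup containing a factor $U$ contains $U^\perp$, and hence the whole component of $U$. So each component lies in a conjugate of the RAAG on a component of $\Lambda$. By Lemma 1, moves 1–3 preserve the isomorphism types of the components of $\mathcal P(\Lambda(T))$.

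In this section, $H$ is one of the following groups.

* $H=A_\Delta$, with $\Delta$ finite, triangle-free and containing an edge. Put $\mathcal P(H)=\mathcal P(\Delta)$.
* $H=B_2(\Gamma)$, with $\Gamma$ a cactus containing two disjoint cycles. Let $\mathcal P(H)$ consist of the factors in $\mathcal P(\Lambda(T(\Gamma)))$ that lie in $H$. This is a nonempty union of components.

Call the groups $U\times U^\perp$, for $U\in\mathcal P(H)$, the *maximal products* of $H$.

Let $\widetilde Y$ be the universal cover of the Salvetti complex, or of $UD_2(\Gamma)$. Its edges and hyperplanes are labelled by vertices of $\Delta$, or by edges of $\Gamma$. Crossing hyperplanes have adjacent labels in the first case and disjoint labels in the second. In the compact complex, distinct edges at a vertex have distinct labels. So it is weakly special, and (T3) applies.

A *region* is a lift to $\widetilde Y$ of the subcomplex of a biclique, or of a product $D\times D'$ as in (★). Regions are convex. By (★) and malnormality, every region stabilizer lies in a maximal product, and every maximal product is a region stabilizer.

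**Lemma 5.** *A quasi-isometry $\phi:H\to H'$ between two such groups induces a bijection $M\mapsto M'$ of maximal products, with $\phi(M)$ at finite Hausdorff distance from $M'$.*

*Proof.* We use standard facts about convex subcomplexes $A,B$ of a CAT(0) square complex (see [Hu, §2]). Their coarse intersection is represented by the gate projection of $B$ to $A$. This is a convex subcomplex, crossed by exactly the hyperplanes that cross both. If $A\cap B=\emptyset$, it contains no square. Also, 2-flats are convex subcomplexes, and their convex subcomplexes are products of intervals.

The group $M$ acts cocompactly on a convex product $\Theta_1\times\Theta_2$ of leafless trees. For lines $\ell\subset\Theta_1$ and $m\subset\Theta_2$, let $E(\ell,m)$ be the flat near $\phi(\ell\times m)$ given by (T3). Let $Z$ be the union of these flats.

If two flats $\ell\times m$ share a half-plane, the coarse intersection of the corresponding flats $E$ is not an interval, so they meet. Any two flats $\ell\times m$ are joined by a chain of such pairs. Hence $Z$ is connected.

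We claim that the hyperplanes of $Z$ split into two classes, each member of one crossing each member of the other. This is clear if both trees are lines.

Suppose that $\Theta_2$ branches, and let $m_1,m_2,m_3$ be the lines of an infinite tripod in it. The coarse intersection of the three flats $E(\ell,m_i)$ is a product of intervals quasi-isometric to a line. So $\phi(\ell\times\mathrm{pt})$ is at finite Hausdorff distance from a straight edge-line. Let $\mathcal H_\ell$ be the set of hyperplanes crossing that line. The line lies in a bounded neighbourhood of each $E(\ell,m)$, so $\mathcal H_\ell$ is one of the two parallel families of hyperplanes of that flat.

If $\Theta_1=\ell$, take $\mathcal H_\ell$ and its complement as the two classes. If both trees branch, define $\mathcal H_m$ symmetrically. The two families of $E(\ell,m)$ are then $\mathcal H_\ell$ and $\mathcal H_m$, and we take $\bigcup_\ell\mathcal H_\ell$ and $\bigcup_m\mathcal H_m$. This proves the claim.

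As the dimension is two, every square of $Z$ meets both classes. The labels of the two classes form a biclique, or span disjoint subgraphs. Since $Z$ is connected, it lies in a region.

Thus $\phi(M)$ lies in a bounded neighbourhood of a maximal product. The same holds for a quasi-inverse of $\phi$. By (T5), no maximal product has a finite-index subgroup inside a different one. The lemma follows. ∎

**Proposition 6.** *A quasi-isometry $H\to H'$ induces an isomorphism $\mathcal P(H)\to\mathcal P(H')$.*

*Proof.* Use (T4) to match the two factors of each $M$ with those of $M'$. This gives a bijection $U\mapsto U'$ preserving $\perp$ and cyclicity.

Suppose $V<U$, and put $M=U\times U^\perp$ and $N=V\times V^\perp$. Then $M\cap N=V\times U^\perp$. By (T5), $M'\cap N'=A\times B$ for free factors $A\le U'$ and $B\le U'^\perp$. Both are nontrivial, since this group is quasi-isometric to $M\cap N$.

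A proper free factor is not coarsely dense, and a nontrivial free factor of $\mathbb Z$ is everything. So (T4) gives $A\ne U'$ and $B=U'^\perp$. Working in $N$ instead, we get $M'\cap N'=V'\times B'$ with $B'\le V'^\perp$.

By (T5), a conjugate of the subgroup of a biclique is self-normalizing and determines the biclique. It therefore determines its unordered pair of direct factors. Thus $V'=A$ or $V'=U'^\perp$. The latter would give $N'=M'$, which is false. Hence $V'<U'$. The converse follows by symmetry. ∎

## 5. The invariant determines the reduced tree

The *label* of an arrow $e$ in a normal tree records the standard weight of $\bar e$, and whether the head of $e$ is a leaf, another P-node, or a C-node. A *bisimulation* is a relation between arrows of normal trees such that every related pair satisfies the following.

* The arrows have the same label, and their reverses are related.
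* If the heads are P-nodes, every successor of either arrow is related to a successor of the other.
* If the heads are C-nodes, the ordered lists of successors have equal length and are related term by term, possibly after reversing one list.

The union $\sim$ of all bisimulations is a bisimulation and an equivalence relation. Any arrow of a tree can be reached from any other by taking reverses and successors. So if two trees contain equivalent arrows, every arrow of either is equivalent to an arrow of the other. We then call the trees *bisimilar*.

Moves 4 and 5 produce bisimilar trees. For move 5, relate arrows that correspond under permutations of the three isomorphic branches.

A factor has the type of its closed set. The *children* of a factor $U$ of arrow type $e$ are the maximal factors of arrow type strictly below $U$. By Lemma 4, (P1) and (P2), they are the factors below $U$ whose types are successors of $e$, and every successor occurs.

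**Lemma 7.** *Let $T,T'$ be normal, and let $\Phi$ be an isomorphism between components of $\mathcal P(\Lambda(T))$ and $\mathcal P(\Lambda(T'))$. Then $\Phi$ takes each factor of arrow type $e$ to a factor of arrow type $e'\sim e$.*

*Proof.* Call a factor *forked* if it has two distinct lower covers with a common lower bound. By (P2) and Lemma 4, the forked factors are those whose type is an arrow into a C-node or an arc of size at least three. The factors of arc type are exactly the lower covers of forked factors. So $\Phi$ preserves arrow type and children. We check that the induced relation on arrows is a bisimulation.

Reversal corresponds to $\perp$. An arrow $e$ points to a leaf exactly when its factors are minimal, and these factors then have rank $w(\bar e)$. The condition on successors at P-nodes holds because children are preserved.

It remains to treat a factor $U$ whose type $e$ enters a C-node of degree $k$. We may assume $U=A_L$. Let $K_1,K_2$ be the two maximal proper closed subsets of $L$, and put $W_i=A_{K_i}$. These have a common lower bound, as $k\ge4$.

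*The label.* The group $U_0=\langle W_1,W_2\rangle$ is a free factor of $U$ of corank $w(\bar e)$. Every factor strictly below $U$ lies in a unique $U$-conjugate of $U_0$. So if $w(\bar e)>0$, the poset of these factors is disconnected under comparability. If $w(\bar e)=0$, the connected part containing $W_1$ and $W_2$ is invariant under conjugation by both, hence by $U$. By (P1) it is then everything. So $\Phi$ preserves the label.

*The successors.* Number them so that $W_1$ has type $\{f_1,\dots,f_{k-2}\}$. Number the successors on the other side in the same way using $\Phi(W_1)$. By (P2), the type of $\Phi(W_2)$ is the other maximal arc. For a child $V$ of type $f_i$, counting arcs gives

$$|[V,U]|-|[V,W_1]|=i\ \text{ if }V<W_1,\qquad |[V,U]|-|[V,W_2]|=k-i\ \text{ if }V<W_2.\tag{5}$$

Every successor type occurs below $W_1$ or $W_2$, and some child lies below both. So $\Phi$ preserves $k$ and relates the successors term by term. ∎

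**Lemma 8.** *Bisimilar reduced trees are isomorphic. In a reduced tree, equivalent arrows with the same tail have isomorphic branches.*

*Proof.* Let $h(e)$ be the length of the longest path starting with $e$. Equivalent arrows have the same $h$. Call $e$ *outward* if $h(e)\le h(\bar e)$. This property is preserved by $\sim$, and successors of outward arrows are outward. Distinct equivalent arrows $f,f'$ with the same tail are outward, because $h(f)=h(f')<h(\bar f)$.

Suppose that P-nodes $v,v'$ are tails of equivalent arrows. Then the same classes of outgoing arrows occur at both. The class of an outgoing arrow $f$ occurs at least twice exactly when $\bar f$ has a successor equivalent to $f$. So the multiplicities at $v$ and $v'$ agree when capped at two.

We show by induction on $h$ that equivalent outward arrows $e,e'$ have isomorphic branches. The weights on their edges agree, since labels agree. If the heads are C-nodes, match the successors term by term and use induction. If the heads are P-nodes, then $\bar e$ is too high to be equivalent to a successor of $e$, and likewise for $e'$. By induction and reducedness, each class of successors occurs at most twice. So the multiplicities agree exactly, and the branches can be matched. This also proves the second assertion.

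Finally, let $v$ be a node of minimal eccentricity in the first tree. All arrows leaving $v$ are outward. Let $v'$ be the tail of an arrow of the second tree equivalent to one of them. All arrows leaving $v'$ are then outward too, and the same argument matches all branches at $v$ with those at $v'$. ∎

If $B_2(\Gamma)$ and $B_2(\Gamma')$ are quasi-isometric, Proposition 6 and Lemmas 1 and 7 show that their normal trees are bisimilar. Lemma 8 then gives $R(\Gamma)\cong R(\Gamma')$. This is the "only if" part of Theorem A.

## 6. Constructing quasi-isometries

Suppose two finitely generated groups carry finite families of coloured subgroups, with subgroups of the same colour identified. A quasi-isometry $\psi$ between them is *coherent* if it comes with a constant $c$ and a colour-preserving bijection between the left cosets of these subgroups, with the following property. Paired cosets have representatives $g,g'$ such that $d(\psi(gh),g'h)\le c$ for all $h$ in the subgroup.

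The next lemma is a relative form of results of [PW].

**Lemma 9.** *Let $V=F_w*(*_{j\in J}H_j)$ and $V'=F_{w'}*(*_{j\in J'}H_j)$, where the $H_j$ are infinite and finitely generated. Suppose that $J,J'$ are finite, nonempty and have the same set of colours, and that $w+|J|\ge2$ and $w'+|J'|\ge2$. Given $j_0\in J$ and $j_0'\in J'$ of the same colour, there is a bijective coherent quasi-isometry $V\to V'$ pairing $H_{j_0}$ with $H_{j_0'}$.*

*Proof.* Build a graph on $V\times J$. Make each $gH_j\times\{j\}$ a Cayley graph of $H_j$, called a *piece of index $j$*. Its *root* is the vertex $(g,j)$ for which the normal form of $g$ does not end in $H_j$. Attach the root $(g,j)$ of each piece other than $H_{j_0}\times\{j_0\}$ by an edge to

* $(g,i)$, if $g$ ends in $H_i$;
* $(g_0,j_0)$, if $g=g_0x$ ends in a generator of $F_w$ or its inverse $x$;
* $(1,j_0)$, if $g=1$.

This is a rooted tree of pieces. Its projection to $V$ is a quasi-isometry, since the fibres have diameter at most two. Each non-root vertex in a piece of index $i$ carries
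$$n_{ij}=1-\delta_{ij}+2w\,\delta_{ij_0}$$
pieces of index $j$, and each root carries at most that many. For all $i,j$, the matrix $n$ has a directed path of positive length from $i$ to $j$. We modify the attaching edges in two ways.

*Shifting.* Suppose a root is short of $d\le n_{ij}$ pieces of index $j$. Choose an embedded ray from it within its piece. From each later vertex of the ray, move $d$ such pieces one step back. Doing this everywhere is a bilipschitz change, after which every vertex of index $i$ carries exactly $n_{ij}$ pieces of index $j$.

*Lifting.* If $n_{ij}n_{jl}>0$, we can increase $n_{il}$ by one. Work outwards from the base piece. On reaching a piece of index $i$, choose at each of its vertices $y$ an attached piece $P_y$ of index $j$. Move one piece of index $l$ from the root of $P_y$ to $y$, and repair $P_y$ by a shift. Each piece moves at most once, and no chosen $P_y$ is itself lifted. So old edges have new length at most three, and conversely.

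Finitely many liftings make all entries positive, after which any entry can be increased. We can therefore reach $n_{ij}=N/m_j$, where $m_j$ is the number of indices with the colour of $j$ and $N$ is any large common multiple of the $m_j$. Do the same for $V'$, with the same $N$.

Now every vertex of both graphs carries exactly $N$ pieces of each colour. So the graphs are isomorphic by a map that preserves colours and roots, matches the base pieces, and is a translation on each piece. This gives a coherent quasi-isometry. By (T2), we can make it bijective. ∎

The following gluing argument is standard; compare [CM].

**Lemma 10.** *Take two finite connected graphs of finitely generated groups, whose oriented edges are coloured with the same nonempty set of colours. Suppose that edges of equal colour have reverses of equal colour, and have edge groups identified compatibly with reversal. Suppose that for any edges $\epsilon,\epsilon'$ of equal colour, one from each graph, there is a quasi-isometry between their initial vertex groups that is coherent for the incident edge groups and pairs a coset of $\epsilon$ with a coset of $\epsilon'$. Then the two fundamental groups are quasi-isometric.*

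*Proof.* Use the two trees of spaces built from Cayley graphs of the vertex groups. Map one vertex space by one of the given maps. This pairs the adjacent edge spaces, by maps $gh\mapsto g'h$.

Across each paired edge, use the given map for the two reversed edges. After left translation in its source and target, it agrees with the prescribed map on that edge space up to a uniform error. Continuing outwards gives an isomorphism of the Bass–Serre trees.

Up to translation, only finitely many vertex maps occur, and they agree across edges up to a uniform error. So the assembled map and its similarly assembled coarse inverse are coarsely Lipschitz. ∎

Let $K$ be a finite connected simple graph with an edge. Suppose each vertex $i$ carries a finitely generated group $G_i$, an infinite finitely generated subgroup $U_i$, and an integer $w_i\ge0$ with $w_i+\deg i\ge2$. Put
$$V_i=F_{w_i}*\big(*_{j\text{ adjacent to }i}\,U_j\big).$$
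Form a graph of groups with vertex groups $G_i$ and $U_i\times V_i$. Join $G_i$ to $U_i\times V_i$ along $U_i$. For each edge $ij$ of $K$, join $U_i\times V_i$ to $U_j\times V_j$ along $U_i\times U_j$. Let $\Pi(K)$ be its fundamental group.

**Lemma 11.** *Colour the vertices of two such graphs $K,K'$ with the same set of colours. Suppose that, across both graphs, the colour of $i$ determines the pair $(G_i,U_i)$ and the set of colours of the neighbours of $i$. Then $\Pi(K)$ and $\Pi(K')$ are quasi-isometric.*

*Proof.* Colour the edges of the graphs of groups by the kinds and colours of their ends, and apply Lemma 10. On $G_i$ use the identity. On $U_i\times V_i$ use $\mathrm{id}\times\psi$, with $\psi$ from Lemma 9. Coherence of $\psi$ handles the cosets of $U_i\times U_j$, and bijectivity handles those of $U_i$. ∎

**Proposition 12.** *If the cactus $\Gamma$ has two disjoint cycles, then $B_2(\Gamma)$ is quasi-isometric to $G(R(\Gamma))*\mathbb Z$.*

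*Proof.* By Proposition 2(a,b), Lemma 1 and (T1), $B_2(\Gamma)$ is quasi-isometric to $G(T)*\mathbb Z$, where $T$ is its normal tree. By (T1), we may ignore free factors $\mathbb Z$ while treating moves 4 and 5.

Let $v$ be a P-node with outgoing arrows $f_1,\dots,f_k$, where $k\ge2$. Let $G_i$ be the group of the branch of $f_i$, with $w(f_i)$ replaced by $0$. Let $U_i\le G_i$ be generated by $L(f_i)$. Then
$$G(T)=\big\langle G_i,\ X_{f_i},\ t_{ij}\ \big|\ [X_{f_i},U_i],\ [U_i,t_{ij}U_jt_{ij}^{-1}]\big\rangle\cong\Pi(K_k)*F_{k-1},$$
where $K_k$ is the complete graph and $w_i=w(f_i)$. Normality gives $w_i+k-1\ge2$. With all colours distinct, Lemma 11 lets us set every $w(f_i)$ to $1$. With vertices coloured by the isomorphism types of their branches, it lets us delete one of three isomorphic branches.

Now let $e$ leave a leaf or a C-node. Let $G_0$ be the group obtained by setting $w(e)=0$. Let $U$ and $V_0$ be generated by $L(e)$ and by $L(\bar e)\setminus X_e$. Then
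$$G(T)=G_0*_{U\times V_0}\big(U\times(V_0*F_{w(e)})\big).$$
Apply Lemma 10, using the identity on $G_0$ and $\mathrm{id}\times\psi$ on the product. At a C-node, $V_0$ is infinite, and Lemma 9 supplies a $\psi$ that changes any positive weight to $1$. At a leaf, $V_0$ is trivial, and (T2) supplies a bijective quasi-isometry $F_{w(e)}\to F_2$ when $w(e)\ge2$. ∎

**Proof of Theorem A.** Section 5 gives one direction and Proposition 12 gives the other. If $\Gamma$ has no two disjoint cycles, there are no relators. Then Proposition 2(a) gives the rank of the free group $B_2(\Gamma)$, and its class depends on whether that rank is $0$, $1$ or larger. If $\Gamma$ has two disjoint cycles, then $B_2(\Gamma)$ contains an undistorted $\mathbb Z^2$ and is not quasi-isometric to a free group.

Linearly many moves are needed. Isomorphism of branches is decided by induction on height, comparing multisets at P-nodes and lists up to reversal at C-nodes. So computing and comparing reduced trees takes polynomial time. ∎

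**Proof of Corollary C.** At each node, count the outgoing arrows $f$ with $X(f)\ne\emptyset$. At a cycle of $\Gamma$, this is the number of components in the statement. Moves 1–3 preserve the count at each surviving node, and in a normal tree it equals the degree. So the stated condition holds exactly when $R(\Gamma)$ has no C-node.

The condition holds for every bunch of grapes. Conversely, a reduced tree without C-nodes is realized by attaching at each node as many loops as the common weight of its outgoing arrows. Now apply Theorem A. ∎

## 7. Proof of Theorem B

Write $R=R(\Gamma)$.

### Sufficiency

If $R$ is a path, gauge changes make every $t_{ef}$ trivial in the relators. So $G(R)*\mathbb Z$ is a RAAG, and Proposition 12 applies.

Suppose that $R$ has three legs, of types $a,a,b$. Up to a free factor, $G(R)$ is $\Pi(K_3)$ with colours $a,a,b$. By Lemma 11, this is quasi-isometric to $\Pi(K')$, where $K'$ is the path with colours $b,a,a,b$ and all $w_i=1$.

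After gauge changes along the legs, each $G_i$ is a RAAG, and $U_i$ is generated by some of its standard generators. Since $K'$ is a tree,
$$\Pi(K')=\big\langle G_i,\ x_i\ \big|\ [x_i,U_i],\ [U_i,U_j]\text{ for }ij\in K'\big\rangle .$$
This is a RAAG. Proposition 12 and (T1) finish this direction.

### Necessity

Suppose that $B_2(\Gamma)$ is quasi-isometric to $A_\Delta$. Then $\Delta$ is finite and has an edge. It has no triangle, because a CAT(0) square complex has asymptotic dimension at most two [Wr].

Let $T$ be the normal tree of $\Gamma$. Choose a component $\mathcal C$ of $\mathcal P(\Delta)$ containing some $A_L$. By Proposition 6 and Lemma 1, we may identify $\mathcal C$ with a component of $\mathcal P(\Lambda(T))$.

Let $\Sigma$ be the set of members of $\mathcal C$ of the form $A_L$ with $L\subset\Delta$. It is **finite** and closed under $\perp$. By (P1) and (P2), conjugation by an element of $U$ gives:

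> **(†)** If $U\in\Sigma$ and $V<U$, some automorphism of $\mathcal C$ fixes every factor containing $U$ and carries $[V,U]$ into $\Sigma$.

From now on, types and closed sets refer to $\Lambda(T)$. By (†), $\Sigma$ contains a minimal factor, which has arrow type.

A *walk* is a sequence of arrows, each the reverse or a successor of the previous one. Let $e_0,e_1,\dots$ be a walk in $R$, with $e_0$ equivalent to the type of some $U_0\in\Sigma$. By (†) and Lemma 7, there are $U_n\in\Sigma$ of types $e_n'\sim e_n$ such that $U_{n+1}$ is $U_n^\perp$ or a child of $U_n$, according to the kind of step. We say that $(U_n)$ *shadows* the walk. Walks reach every arrow. So every class of arrows is represented in $\Sigma$, and every walk can be shadowed.

**Step 1: there is no C-node.** Suppose that $U\in\Sigma$ has a type entering a C-node $v$. By (†), $\Sigma$ contains two distinct lower covers $W_1,W_2$ of $U$ with a common lower bound. Apply (†) to each $W_i$ and the children of $U$ below it. The automorphisms fix $W_i$ and $U$, so by (5) they preserve the types of these children. Hence $\Sigma$ contains children of $U$ of every successor type.

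Let $f_1,\dots,f_k$ be the arrows leaving $v$. By (4), if $qL(\bar f_j)$ is the closed set of a member of $\Sigma$, then so is $q\,t_{ji}L(\bar f_i)$ for every $i\ne j$. Since $t_{12}t_{23}t_{31}=t_v$, all the sets $q\,t_v^nL(\bar f_1)$ with $n\ge0$ occur, for some $q$. This contradicts the finiteness of $\Sigma$. So $T$ and $R$ have only P-nodes.

**Step 2: there is no infinite taut walk.** Call a walk *taut* if it has no two consecutive reversals, and $g\not\sim\bar e$ whenever $e,f,\bar f,g$ are consecutive terms.

Shadow an infinite taut walk in $R$. The types $e_n'$ form a taut walk in $T$. By (4), the closed sets are $q_nL(e_n')$, where $q_n$ is unchanged by a reversal and is multiplied by $t_{ef}$ at a successor step $e\to f$. Two consecutive multipliers can cancel only in a subwalk $e,f,\bar f,\bar e$, which tautness excludes. So infinitely many $q_n$ occur, again contradicting finiteness.

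**Step 3: the shape of $R$.** Let $f_0,f_1,\dots$ be arrows leaving one node, with $f_{n+1}\ne f_n$ and $f_{n+2}\not\sim f_n$. They give a taut walk
$$\bar f_0,\ f_1,\ \bar f_1,\ f_2,\ \bar f_2,\ \dots$$

By Lemma 8, each class occurs at most twice among the arrows leaving a node. If there were three inequivalent arrows $a,b,c$, repeating $a,b,c$ would give an infinite taut walk. If there were four distinct arrows with $a\sim a'\not\sim b\sim b'$, so would repeating $a,a',b,b'$. Therefore every node of degree at least three has exactly three outgoing arrows, $a\sim a'\not\sim b$. The branches of $a$ and $a'$ are isomorphic.

At such a node, consider the sequences $(a,a')$, $(a',a)$ and $(b,a,a',b)$. They show that a walk arriving from any branch can turn tautly and leave into an isomorphic branch. If there were two nodes of degree three, we could arrive at one from a branch containing another. After turning, we could follow successors to a node of degree three, and repeat forever. Reversals would occur only inside the turns, so this infinite walk would be taut, contrary to Step 2.

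Thus $R$ is a path, or consists of three legs of which two are isomorphic. ∎
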